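\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ev}{\mathrm{ev}}

\title[Boundary qKZ equations for arbitrary step and weights]
{Bases of integral solutions to boundary quantum Knizhnik-Zamolodchikov
equations for arbitrary step and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the boundary quantum Knizhnik-Zamolodchikov equations with diagonal
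K-operators on tensor products of Verma modules over quantum affine
$\mathfrak{sl}_2$, for every nonzero step (including $|q|=1$) and for all
highest weights and boundary parameters. The solutions are analytically
continued integrals of boundary Bethe vectors against products of double sine
functions, and their determinant is an explicit product. The weight function
involves a choice of integers which does not affect the equations. If $q$ is
not a root of unity, this choice can always be made so that the integrals form
a basis, also at resonant parameters. At roots of unity the same holds outside
an explicit exceptional set, on which a basis is obtained by a limit.
\end{abstract}
\maketitle

\section{Introduction}

Cherednik \cite{Ch} attached quantum Knizhnik-Zamolodchikov (qKZ) equations to
affine root systems. Those of type C are known as boundary qKZ equations,
because they govern correlation functions of spin chains with reflecting ends
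\cite{Sk,JKKMW}. For quantum affine $\mathfrak{sl}_2$ with deformation
parameter $\e^\eta$ they read
\begin{equation}\label{bqKZ}
\Psi(\bm t+\tau\bm e_r)=\mathcal A_r(\bm t)\Psi(\bm t),\qquad r=1,\ldots,N.
\end{equation}
The unknown is a meromorphic function on $\C^N$ with values in a tensor product
$V^{\bm\ell}$ of Verma modules with highest weights $\ell_1,\ldots,\ell_N$. The
operator $\mathcal A_r$ is a product of R-matrices and two K-matrices. We take
the K-matrices to be diagonal, with parameters $\xi_+$ and $\xi_-$. The system
then restricts to finite-dimensional weight spaces $V^{\bm\ell}(M)$, and one asks
for a basis of solutions over the field $\mathbb F$ of $\tau\Z^N$-periodic
meromorphic functions. We put $q=\e^\tau$.

Several families of solutions have been found. For spin $\frac12$ these include
vertex operator solutions \cite{JKKMW}, particular solutions in the massless
regime \cite{Ko}, polynomial solutions \cite{SV} and power series solutions
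\cite{St}. Reshetikhin, Stokman and Vlaar constructed Jackson integral solutions
in \cite{RSV1,RSV2}. In \cite[Thm.~3.3]{RSV3} they obtained a basis of contour
integrals of boundary Bethe vectors, analogous to the type A basis of Tarasov and
Varchenko \cite{TV}, under the hypotheses
\begin{equation}\label{old}
\Re(\tau)<0,\qquad
\Re(\ell_s\eta)>\max\bigl(0,\tfrac{M-1}{2}\Re(\eta)\bigr)\quad(1\le s\le N).
\end{equation}
These hypotheses exclude $|q|=1$ and the massless regime ($\eta$ imaginary,
$\ell_s$ real). For $\Re(\eta)>0$ they admit only finitely many weight spaces.
The basis of \cite{RSV3} also degenerates for special values of $\xi_++\xi_-$,
see Remark \ref{rem:old}.

\subsection{Summary of main results}
We remove these restrictions. For any $\tau\neq0$ we integrate the Bethe vectors
of \cite{RSV3} against weight functions built from the double sine function with
periods $\tau$ and $\pm\pi\ii$. We continue the integrals meromorphically in all
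parameters, locate their poles and compute their determinant.

The equations are insensitive to shifts of $\eta$, $\ell_s\eta$ and $\xi_\pm$ by
suitable multiples of $\pi\ii$, whereas the weight function is not. So there is a
family of integrals for each vector $\bm n\in\Z^{2N+3}$ of shifts. The double
sine function with periods $\omega,\omega'$ has its zeros and poles at the points
$k\omega+l\omega'$ with integers $k,l$ that are both positive or both
nonpositive. At a resonance the equations prescribe $k$, but $l$ depends on
$\bm n$. We show that one $\bm n$ moves all resonances at once into the other two
quadrants. The outcome, Theorem \ref{thm:main}, is the following.
\begin{quote}
\emph{If $q$ is not a root of unity, then for all $\bm\ell$, $\xi_+$, $\xi_-$ and
$M$ there is an $\bm n$ for which the integrals form a basis of the
$V^{\bm\ell}(M)$-valued solutions.}
\end{quote}
If $q$ is a root of unity the same holds unless $N+1$ explicit resonance
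conditions are met simultaneously. In that case the statement can fail
(Remark \ref{rem:sharp}), and we obtain a basis from limits of the integrals.
Unlike the solutions in \cite{RSV3}, ours are not singled out by their
asymptotics. The determinant formula takes over the role of the asymptotic
analysis.

We use ideas from several sources. Double sine solutions of type A qKZ equations
are due to Jimbo and Miwa \cite{JM}. The pairing of two trigonometric function
spaces with interchanged periods, and its determinant, were studied in type A in
\cite{MT,MTT}. Our determinant \eqref{F} is the hyperbolic counterpart of the
$BC_n$ determinants of Aomoto and Ito \cite{AI} (Jackson integrals) and of Ito and
Noumi \cite{IN} (elliptic integrals). For $N=1$ it is the multivariable
hyperbolic Askey-Wilson integral of van Diejen and Spiridonov \cite{vDS}. We
prove it by the strategy of \cite{IN}, which combines difference equations with
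a pinching of the contour. The choice of $\bm n$ was suggested by the way in
which the signs of integer residues of a logarithmic connection select boundary
conditions for its cohomology \cite{EV}.

\subsection{Open problems}
For all but countably many $\xi_+$ we write the solutions as finite sums of
absolutely convergent integrals. For the remaining values we may also need
analytic continuation past a divergence at infinity, and we do not know whether
this can be avoided. We have not computed the transition matrix to the basis of
\cite{RSV3}. It is also natural to ask whether shifts by the second period remove
the resonances in higher rank.

\subsection{Outline}
Section \ref{sec:data} fixes the equations. Section \ref{sec:int} introduces the
ingredients of the integrals and states the main theorem, which is proved in
Section \ref{sec:proof}. Finite-dimensional modules are treated in Section
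\ref{sec:fin}. Appendix \ref{app} contains three algebraic lemmas, whose proofs do
not depend on Section \ref{sec:proof}.

\section{Representation theory and integrable data}\label{sec:data}

Our conventions are those of \cite[Sec.~2]{RSV3}, where the facts in this section
can be found. Throughout, $M,N\geq1$, $\tau\ne0$, and $\e^\eta$ is not a root of
unity. We write $\ii=\sqrt{-1}$. Signs $\pm$ in the argument of a function
indicate the product over all choices of these signs.

\subsection{R-matrices and K-matrices}
For $\ell\in\C$ let $V^\ell=\bigoplus_{d\ge0}\C v^\ell_d$ be the Verma module over
quantum $\mathfrak{sl}_2$ of spin $\ell$, with $v_d^\ell=f_1^dv_0^\ell$. The
universal R-matrix of quantum affine $\mathfrak{sl}_2$ yields operators
$R(x)=R^{\ell_1\ell_2}(x)$ on $V^{\ell_1}\otimes V^{\ell_2}$, meromorphic in $x$.
They preserve weights and fix $v_0^{\ell_1}\otimes v_0^{\ell_2}$. They satisfy
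$R_{21}(x)=R_{12}(x)=R_{12}(-x)^{-1}$ and
\begin{equation}\label{YBE}
R_{12}(x)R_{13}(x+y)R_{23}(y)=R_{23}(y)R_{13}(x+y)R_{12}(x).
\end{equation}
The diagonal K-matrices
\begin{equation}\label{K}
K(x;\xi)v^\ell_d=\prod_{j=0}^{d-1}
\frac{\sinh(\xi-x+(\ell-\frac12-j)\eta)}{\sinh(\xi+x+(\ell-\frac12-j)\eta)}\,v^\ell_d
\end{equation}
satisfy, for fixed $\xi$, the reflection equation
\begin{equation}\label{RE}
R_{12}(x-y)K_1(x)R_{12}(x+y)K_2(y)=K_2(y)R_{12}(x+y)K_1(x)R_{12}(x-y).
\end{equation}
If $\ell\in\frac12\Z_{\geq0}$, all these operators descend to the irreducible
quotient $\overline V^\ell$ of $V^\ell$.

\subsection{Boundary qKZ equations}
Let $P_N(M)$ be the set of $\bm d\in\Z_{\geq0}^N$ with sum $M$. The weight space
$V^{\bm\ell}(M)$ of $V^{\bm\ell}=V^{\ell_1}\otimes\cdots\otimes V^{\ell_N}$ has the
basis
\[
\widehat v_{\bm d}=\e^{\eta\sum_sd_s(d_s/2-\ell_s)}\,
v^{\ell_1}_{d_1}\otimes\cdots\otimes v^{\ell_N}_{d_N},\qquad\bm d\in P_N(M).
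\]
Put $D_{M,N}=\#P_N(M)=\binom{M+N-1}{M}$, with $D_{m,0}=\delta_{m,0}$ and
$D_{-1,N}=0$. Then
\begin{equation}\label{pascal}
D_{m,N}=D_{m,N-1}+D_{m-1,N}\qquad(m\ge0).
\end{equation}
We abbreviate $e_j=D_{M-1-j,N}$. For any $s$, this is the number of
$\bm d\in P_N(M)$ with $d_s>j$. The transport operators in \eqref{bqKZ} are
\begin{equation}\label{A}
\begin{aligned}
\mathcal A_r(\bm t)={}&R_{r,r+1}(t_r-t_{r+1}+\tau)\cdots R_{rN}(t_r-t_N+\tau)\,
K_r(t_r+\tfrac\tau2;\xi_+)\\
&\times R_{Nr}(t_N+t_r)\cdots R_{r+1,r}(t_{r+1}+t_r)\\
&\times R_{r-1,r}(t_{r-1}+t_r)\cdots R_{1r}(t_1+t_r)\,K_r(t_r;\xi_-)\\
&\times R_{1r}(t_1-t_r)^{-1}\cdots R_{r-1,r}(t_{r-1}-t_r)^{-1}.
\end{aligned}
\end{equation}
A family of $D_{M,N}$ solutions in $V^{\bm\ell}(M)$ whose determinant is not
identically zero is an $\mathbb F$-basis. Indeed, any other solution has unique
meromorphic coordinates with respect to this family, and \eqref{bqKZ} forces them
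to be periodic.

\section{Integral solutions of the boundary qKZ equations}\label{sec:int}

Since $\tau\ne0$, we can write $\tau=\pm\pi\ii b^2$ with $\Re(b)>0$ for at least
one choice of the sign. Fix such a $b$ and put
\[
\kappa=\tau/b,\quad Q=b+b^{-1},\quad [z]=2\sin(\pi bz),\quad[z]'=2\sin(\pi z/b).
\]
Then $\sinh(\kappa z)$ is a constant multiple of $[z]$, and $q$ is a root of unity
if and only if $b^2\in\Q$. Note that $[x\pm c]=[x]^2-[c]^2$.

The integrals will depend on a point
$\bm p=(a_0,\ldots,a_{2N+1},g)\in\C^{2N+3}$. We write $|a|=\sum_ra_r$, and
$\bm u_r$ for the unit vector in the direction of $a_r$. With
$\widetilde\xi_-=\xi_--\frac\eta2$ and
$\widetilde\xi_+=\xi_+-\frac\eta2-\frac\tau2$, the point relevant to
\eqref{bqKZ} is
\[
\bm p(\bm t)=\kappa^{-1}\bigl(-\widetilde\xi_-,\,-t_1-\ell_1\eta,\,t_1-\ell_1\eta,
\,\ldots,\,-t_N-\ell_N\eta,\,t_N-\ell_N\eta,\,-\widetilde\xi_+,\,\eta\bigr).
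\]

\subsection{Bethe vectors}
On $\overline V^{1/2}\otimes V^{\bm\ell}$, with the first factor labelled $0$, set
\[
T(x)=R_{01}(x-t_1)\cdots R_{0N}(x-t_N),\qquad
\mathcal T(x;\bm t)=T(-x)^{-1}K_0(x;\xi_-)T(x).
\]
Let $\mathcal B(x;\bm t)$ be the upper right entry of $\mathcal T(x;\bm t)$ with
respect to the factor $0$, and let
$\Omega=v_0^{\ell_1}\otimes\cdots\otimes v_0^{\ell_N}$. For $\bm x\in\C^M$ we
normalize Sklyanin's Bethe vector as
\begin{equation}\label{Bdef}
\mathbb B(\bm x;\bm t)=C\prod_{i=1}^M\biggl(
\frac{\sinh(\widetilde\xi_--\kappa x_i)\prod_{s}\sinh(t_s\pm(\kappa x_i-\ell_s\eta))}
{\sinh(\eta)\sinh(2\kappa x_i+\eta)}\,
\mathcal B(-\kappa x_i-\tfrac\eta2;\bm t)\biggr)\Omega .
\end{equation}
This is the vector $\widetilde{\mathcal B}(\kappa\bm x;\bm t)\Omega$ of \cite{RSV3}
multiplied by
$C\prod_{i,s}\sinh(t_s-\ell_s\eta\pm\kappa x_i)/\prod_i\sinh(2\kappa x_i)$. After
this multiplication, \cite[Prop.~3.1]{RSV3} takes the following form.

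\begin{prop}[\cite{RSV3}]\label{prop:B}
For a suitable constant $C\neq0$, depending only on $M$, $N$ and the sign in
$\tau=\pm\pi\ii b^2$, we have
$\mathbb B(\bm x;\bm t)=\sum_{\bm d\in P_N(M)}B_{\bm d}(\bm x;\bm p(\bm t))\widehat v_{\bm d}$,
where
\begin{align*}
B_{\bm d}(\bm x;\bm p)=\sum_{\bm m}\sum_{\bm\epsilon\in\{\pm1\}^M}
&\prod_{i=1}^M\biggl(\frac{\prod_{r=0}^{2m_i-1}[y_i+a_r]}{[2y_i]}
\prod_{s=m_i+1}^N[y_i\pm a_{2s-1}]\biggr)\\
&\times\prod_{i<j}\frac{[y_i+y_j+g]}{[y_i+y_j]}
\prod_{i,j:\,m_i<m_j}\frac{[y_j-y_i+g]}{[y_j-y_i]}.
\end{align*}
Here $y_i=\epsilon_ix_i$, and $\bm m$ runs over the elements of
$\{1,\ldots,N\}^M$ in which each $s$ occurs $d_s$ times.
\end{prop}

Let $\cP_{M,N}$ be the space of symmetric polynomials in $X_i=[x_i]^2$
($1\le i\le M$) of degree less than $N$ in each variable, with $\cP_{0,N}=\C$. It
has dimension $D_{M,N}$. A basis is formed by the monomial symmetric polynomials
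$m_{\bm k}$ with exponents $k_1-1,\ldots,k_M-1$, where
\[
\bm k\in I_{M,N}=\{\bm k\in\Z^M\mid 1\le k_1\le\cdots\le k_M\le N\}.
\]
Replacing $[\,\cdot\,]$ by $[\,\cdot\,]'$ defines $\cP'_{M,N}$ and $m'_{\bm k}$. We
show in Lemma \ref{lem:beta} that $B_{\bm d}\in\cP_{M,N}$, and that the matrix
$\mathsf B(\bm p)$ expressing the $B_{\bm d}$ in the $m_{\bm k}$ has determinant
$\pm\beta(\bm p)$, where
\begin{equation}\label{beta}
\beta(\bm p)=\prod_{j=0}^{M-1}\prod_{s=1}^N\prod_{r=0}^{2s-2}[a_r+a_{2s-1}+jg]^{e_j}.
\end{equation}

\subsection{Weight functions}
Let $S(z)$ be the double sine, or hyperbolic gamma, function with periods $b$ and
$b^{-1}$ \cite{Ru}. We use the normalization
$S(z)=\Gamma^{(2)}_h(\ii z;\ii b,\ii/b)$ of \cite[Sec.~2]{Ra1}, and the following
standard properties. The function $S$ is meromorphic in $(z,b)$ and invariant
under $b\mapsto b^{-1}$. Its set of poles is $-\Lambda$ and its set of zeros is
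$Q+\Lambda$, where $\Lambda=\Z_{\ge0}b+\Z_{\ge0}b^{-1}$. Moreover
\begin{equation}\label{S}
S(z+b)=[z]S(z),\qquad \frac1{S(\pm z)}=-[z][z]',\qquad
\lim_{z\to0}zS(z)=\frac1{2\pi}.
\end{equation}
By \cite[Cor.~2.3]{Ra1}, as $|\Im z|\to\infty$,
\begin{equation}\label{Sbound}
S(\alpha+z)S(\alpha'-z)=O\bigl(\e^{\pi|\Im z|\Re(\alpha+\alpha'-Q)}\bigr),
\end{equation}
locally uniformly in $\alpha$, $\alpha'$, $\Re(z)$ and $b$. Our weight functions
are the products $\Delta m'_{\bm k}$, where
\begin{equation}\label{Delta}
\Delta(\bm x;\bm p)=\prod_{i=1}^M\frac{\prod_{r=0}^{2N+1}S(a_r\pm x_i)}{S(\pm2x_i)}
\prod_{i<j}\frac{S(g\pm x_i\pm x_j)}{S(\pm x_i\pm x_j)}.
\end{equation}

\subsection{Integration contours}
Let $f\in\cP_{M,N}$ and $f'\in\cP'_{M,N}$. Suppose that $\bm x$ has bounded real
part and stays away from the poles of $\Delta$, and that
$|\Im x_1|\ge\cdots\ge|\Im x_M|$. Then \eqref{Sbound} gives
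\begin{equation}\label{decay}
\Delta ff'=O\Bigl(\exp\Bigl(2\pi\sum_i|\Im x_i|\,\Re\bigl(|a|+2(M-i)g-Q\bigr)\Bigr)\Bigr).
\end{equation}
The average of the first $k$ numbers $|a|+2(M-i)g$ is $|a|+(2M-k-1)g$. Hence
\eqref{decay} decays exponentially when $\bm p$ lies in the convex domain
\[
\cC=\{\bm p\mid\Re(|a|+mg)<\Re(Q)\ \text{ for }M-1\le m\le2M-2\}.
\]
Let $\cC_+$ be the part of $\cC$ where all coordinates have positive real part.
On $\cC_+$ the integral
\begin{equation}\label{pairing}
\langle f,f'\rangle_{\bm p}=\int_{\ii\R^M}\Delta(\bm x;\bm p)f(\bm x)f'(\bm x)\,\dd\mu,
\qquad\dd\mu=\frac1{2^MM!}\prod_{i=1}^M\frac{\dd x_i}{\ii},
\end{equation}
is holomorphic in $\bm p$ and symmetric in the $a_r$. We keep the same notation
for its analytic continuation, and put
$G(\bm p)=(\langle m_{\bm k},m'_{\bm l}\rangle_{\bm p})_{\bm k,\bm l\in I_{M,N}}$.
We will see that on $\cC$, away from certain hyperplanes, the continuation is a
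finite sum of absolutely convergent integrals
\begin{equation}\label{sum}
\langle f,f'\rangle_{\bm p}=\sum_\nu\int_{\bm\rho_\nu+\ii\R^M}
\chi_\nu(\bm x)\Delta(\bm x;\bm p)f(\bm x)f'(\bm x)\,\dd\mu .
\end{equation}
Here $\bm\rho_\nu\in\R^M$, and the $\chi_\nu$ are polynomials with sum $1$; neither
depends on $f$ or $f'$.

\subsection{Main result}
Put $\omega_0=a_0+a_{2N+1}$ and $\omega_s=a_{2s-1}+a_{2s}$ for $1\le s\le N$. Among
the sums $a_r+a_s$ with $r<s$, these are precisely the ones that do not depend on
$\bm t$ at $\bm p(\bm t)$. Note that $|a|=\omega_0+\cdots+\omega_N$.

\begin{defi}\label{def:adm}
A vector $\bm n=(n_0,\ldots,n_{2N+2})\in\Z^{2N+3}$ is \emph{admissible} if at the
point $\bm p(\bm0)+b^{-1}\bm n$ none of the linear forms
\begin{equation}\label{forms}
mg,\qquad\omega_s+jg,\qquad|a|+(2M-2-j)g,
\end{equation}
with $1\le m\le2M$, $0\le s\le N$ and $0\le j<M$, takes a value in
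$Z=(-\Lambda)\cup(Q+\Lambda)$.

The parameters are \emph{totally resonant} if $q$ is a root of unity and there are
$j_0,\ldots,j_N\in\{0,\ldots,M-1\}$ with $M-1\le\sum_sj_s\le2M-2$ such that
\[
\widetilde\xi_++\widetilde\xi_--j_0\eta,\quad(2\ell_1-j_1)\eta,\quad\ldots,\quad
(2\ell_N-j_N)\eta
\]
all lie in $\Z\tau+\Z\pi\ii$.
\end{defi}

Define
\begin{equation}\label{F}
F_{M,N}(\bm p)=\prod_{j=0}^{M-1}\biggl(\frac{S((j+1)g)^N}{S(g)^N}\,
\frac{\prod_{0\le r<s\le2N+1}S(a_r+a_s+jg)}{S(|a|+(2M-2-j)g)}\biggr)^{D_{M-1-j,N}}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\tau\in\C\setminus\{0\}$, $\bm\ell\in\C^N$ and $\xi_\pm\in\C$ be arbitrary.
\begin{enumerate}
\item[{\bf a.}] The matrix $G$ extends meromorphically to $\C^{2N+3}$. Its poles lie
on the hyperplanes
\begin{equation}\label{poles}
mg\in-\Lambda,\qquad a_r+a_s+jg\in-\Lambda,\qquad|a|+(2M-2-j)g\in Q+\Lambda,
\end{equation}
with $1\le m\le2M$, $r<s$ and $0\le j<M$. For admissible $\bm n$ the integrals
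\begin{equation}\label{Psi}
\Psi^{\bm n}_{\bm k}(\bm t)=
\bigl\langle\mathbb B(\,\cdot\,;\bm t),m'_{\bm k}\bigr\rangle_{\bm p(\bm t)+b^{-1}\bm n},
\qquad\bm k\in I_{M,N},
\end{equation}
are $V^{\bm\ell}(M)$-valued meromorphic functions on $\C^N$.
\item[{\bf b.}] For admissible $\bm n$ the $\Psi^{\bm n}_{\bm k}$ solve the boundary
qKZ equations \eqref{bqKZ}.
\item[{\bf c.}] We have $\det G=F_{M,N}$. For admissible $\bm n$, in the basis
$\widehat v_{\bm d}$,
\begin{equation}\label{detPsi}
\det\bigl(\Psi^{\bm n}_{\bm k}(\bm t)\bigr)_{\bm k\in I_{M,N}}
=\pm\beta(\bm p(\bm t))\,F_{M,N}(\bm p(\bm t)+b^{-1}\bm n),
\end{equation}
and the $\Psi^{\bm n}_{\bm k}$ form an $\mathbb F$-basis of the
$V^{\bm\ell}(M)$-valued meromorphic solutions.
\item[{\bf d.}] Admissible vectors exist whenever the parameters are not totally
resonant. In particular, they always exist if $q$ is not a root of unity. If
$\xi_+$ avoids a countable set depending on the other parameters, there is an
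admissible $\bm n$ for which \eqref{Psi} is given by the convergent integrals
\eqref{sum}, for all $\bm t$ outside a locally finite union of hyperplanes.
\item[{\bf e.}] For totally resonant parameters there is an $\bm n$ which becomes
admissible when $\xi_+$ is replaced by $\xi_++\delta$, for all small
$\delta\neq0$. An $\mathbb F$-basis of solutions at $\delta=0$ is formed by limits
of $\mathbb F[\delta,\delta^{-1}]$-linear combinations of the corresponding
$\Psi^{\bm n}_{\bm k}$.
\end{enumerate}
\end{thm}

\begin{rema}\label{rem:old}
Resonances matter even under the hypotheses \eqref{old}. For $M=N=1$ the integral
$\Theta$ of \cite[Thm.~3.3]{RSV3} is a power series in $\e^{-t}$ satisfying
$\Theta(t+\tau)=(1+O(\e^{-t}))\Theta(t)$. As $|q|<1$, it vanishes identically if its
constant term does. The product formula for the constant term given there
vanishes at $\xi_++\xi_-=\eta-\frac32\tau$. So the completeness statement of that
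theorem has to be read with a genericity assumption.
\end{rema}

\begin{rema}\label{rem:sharp}
Part {\bf e} cannot be absorbed into part {\bf d}. Take $M=N=1$, $b=1$, and
parameters with $\omega_0,\omega_1\in\Z$. Then $G=F_{1,1}$ contains the factor
$S(\omega_0)S(\omega_1)/S(\omega_0+\omega_1)$. It has poles along
$\omega_0\in\Z_{\le0}$, along $\omega_1\in\Z_{\le0}$ and along
$\omega_0+\omega_1\in\Z_{\ge2}$. Every choice of $\bm n$ lands on one of these.
\end{rema}

\section{Proof of the main results}\label{sec:proof}

The following operators organize both the Bethe vectors and the total differences
by which an integrand may be changed. For $0\le d\le M$ and $f\in\cP_{M-d,n}$ put
\begin{equation}\label{E}
\begin{aligned}
E_d(c_1,\ldots,c_{2n})f=\sum_{\#J=d}\ \sum_{\bm\epsilon\in\{\pm1\}^J}
&f\bigl((x_i)_{i\notin J}\bigr)\prod_{j\in J}\frac{\prod_{r=1}^{2n}[y_j+c_r]}{[2y_j]}\\
&\times\prod_{\substack{j,k\in J\\ j<k}}\frac{[y_j+y_k+g]}{[y_j+y_k]}
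\prod_{j\in J,\ i\notin J}\frac{[y_j+g\pm x_i]}{[y_j\pm x_i]},
\end{aligned}
\end{equation}
where $J\subseteq\{1,\ldots,M\}$ and $y_j=\epsilon_jx_j$. For $d=1$ this is a
trigonometric form of the coboundary operator of \cite[Sec.~3]{IN}. For $d=M$ the
coefficients are trigonometric analogues of those in the difference operators of
\cite{Ra2}. Collecting the terms in Proposition \ref{prop:B} according to
$J=\{i\mid m_i=N\}$ gives
\begin{equation}\label{rec}
B_{\bm d}=E_{d_N}(a_0,\ldots,a_{2N-1})
\Bigl(B_{(d_1,\ldots,d_{N-1})}\prod_i[x_i\pm a_{2N-1}]\Bigr),\qquad B_\emptyset=1.
\end{equation}

\subsection{Continuation to the domain $\cC$}

\begin{lem}\label{lem:cont}
For $f\in\cP_{M,N}$ and $f'\in\cP'_{M,N}$ the function
$\langle f,f'\rangle_{\bm p}$ extends meromorphically to $\cC$. Outside the
hyperplanes
\begin{equation}\label{crude}
mg\in-\Lambda\quad(1\le m\le2M),\qquad
a_r+a_s+jg\in-\Lambda\quad(r\le s,\ 0\le j<2M)
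\end{equation}
it is holomorphic and has a representation \eqref{sum}.
\end{lem}

\begin{proof}
The integrand is an entire function of $\bm x$ times a finite product
$\prod_\alpha S(c_\alpha+\lambda_\alpha(\bm x))$. Here either $c_\alpha=a_r$ and
$\lambda_\alpha$ is one of the forms $\pm x_i$, or $c_\alpha=g$ and $\lambda_\alpha$
is one of the forms $\pm x_i\pm x_j$. List the poles of $S$ with multiplicity as
$-\zeta_0,-\zeta_1,\ldots$, with $0=\Re\zeta_0\le\Re\zeta_1\le\cdots\to\infty$.

For a multi-index $\nu=(\nu_\alpha)$, multiply the integrand by
$\prod_\alpha\prod_{l<\nu_\alpha}(c_\alpha+\lambda_\alpha(\bm x)+\zeta_l)$. Let
$J_\nu(\bm p)$ be the integral of the product over $\bm\rho+\ii\R^M$, where
$\bm\rho\in\R^M$ satisfies
\begin{equation}\label{feasible}
\Re(c_\alpha+\zeta_{\nu_\alpha})+\lambda_\alpha(\bm\rho)>0\qquad\text{for all }\alpha.
\end{equation}
The pairs $(\bm p,\bm\rho)\in\cC\times\R^M$ satisfying \eqref{feasible} form an open
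convex set. On it the contour meets no poles and the integrand decays
exponentially. By Cauchy's theorem $J_\nu$ does not depend on $\bm\rho$, and it is
holomorphic on the projection of this set to $\cC$. The projection is convex and
contains $\cC_+$, where $J_0=\langle f,f'\rangle$.

Fix $R>0$, and let $\cC^R$ be the part of $\cC$ where all coordinates have real
part greater than $-R$. It suffices to prove the lemma on $\cC^R$. Set $x_0=0$ and
$x_{-i}=-x_i$. We form a directed graph on the vertices $0,\pm1,\ldots,\pm M$. For
each $\alpha$, write $\lambda_\alpha=x_v-x_w$ and draw two arrows $v\to w$ and
$-w\to-v$, both with label $\alpha$ and length $\Re\zeta_{\nu_\alpha}-R$.

Suppose first that every simple directed cycle has positive length. This remains
true after shortening all arrows slightly. Let $\varphi_w$ be the least length of
a path from $0$ to $w$ in the shortened graph. Then
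$\Re\zeta_{\nu_\alpha}-R+\varphi_v-\varphi_w>0$ for each arrow $v\to w$ with label
$\alpha$. Averaging over the two arrows with label $\alpha$ shows that
$\rho_i=(\varphi_i-\varphi_{-i})/2$ satisfies \eqref{feasible} on all of $\cC^R$. So
$J_\nu$ is holomorphic on $\cC^R$.

Otherwise choose a simple cycle of nonpositive length, with labels
$\alpha_1,\ldots,\alpha_k$. We have $\sum_l\lambda_{\alpha_l}=0$, and therefore
\[
1=\sum_{l=1}^k\frac{c_{\alpha_l}+\lambda_{\alpha_l}(\bm x)+\zeta_{\nu_{\alpha_l}}}{L(\bm p)},
\qquad L(\bm p)=\sum_{l=1}^k(c_{\alpha_l}+\zeta_{\nu_{\alpha_l}}).
\]
Inserting this in the integrand gives $J_\nu=L^{-1}\sum_lJ_{\nu^{(l)}}$ on $\cC_+$,
where $\nu^{(l)}$ is $\nu$ with $\nu_{\alpha_l}$ raised by one. The cycle contains
either two arrows incident to $0$ or none. Hence $L=0$ is one of the hyperplanes
\eqref{crude}.

Start from $J_0$ and repeat this step as long as possible. A step raises
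$\nu_\alpha$ only if $\Re\zeta_{\nu_\alpha}\le(2M+1)R$, so the process terminates.
It expresses $J_0$ through functions $J_\nu$ which are holomorphic on $\cC^R$, with
products of forms $L$ as denominators. This expression has the form \eqref{sum}.
\end{proof}

\subsection{Shifting the contour by half a step}
Let $\iota$ be the involution of $\C^{2N+3}$ which replaces $(a_{2N-1},a_{2N})$ by
$(a_{2N}-b,\,a_{2N-1}+b)$. It preserves $\cC$. Put
\[
\pi_d(\bm p)=\prod_{j=0}^{d-1}[a_{2N}+a_{2N+1}-b+jg].
\]
By the estimate leading to \eqref{decay}, the integral \eqref{pairing} also
converges for $f\in\cP_{M,N+1}$ when both $\bm p$ and $\bm p+b\bm u_0$ lie in
$\cC_+$. This holds on a nonempty open set, since $\Re(b)<\Re(Q)$.

\begin{lem}\label{lem:half}
Let $f'\in\cP'_{M,N}$.
\begin{enumerate}
\item[{\bf a.}] If $\bm p,\ \bm p+b\bm u_0\in\cC_+$ and $f\in\cP_{M-1,N+1}$, then
$\langle E_1(a_0,\ldots,a_{2N+1})f,f'\rangle_{\bm p}=0$.
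\item[{\bf b.}] The meromorphic function
$\pi_{d_N}(\bm p)^{-1}\langle B_{\bm d}(\,\cdot\,;\bm p),f'\rangle_{\bm p}$ on $\cC$
is $\iota$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Consider $\langle E_d(a_0,\ldots,a_{2n-1})f,f'\rangle_{\bm p}$ with
$f\in\cP_{M-d,n}$. For {\bf a} we take $n=N+1$ and $\bm p$ as stated. For {\bf b}
we take $n=N$ and $\bm p\in\cC_+$ with $\Re a_{2N},\Re a_{2N+1}>\Re(b)/2$; such
$\bm p$ exist. By symmetry all terms of \eqref{E} contribute equally. Take one with
all signs positive. Call its $d$ distinguished variables $y_j$ and the other
variables $x_i$. By \eqref{S}, the product of this term with $\Delta$ equals
$f(\bm x)\Delta(\bm x;\bm p)$, in $M-d$ variables, times
\begin{align*}
&\prod_j\Bigl(-[2y_j]'\prod_{r<2n}S(a_r+b+y_j)S(a_r-y_j)\prod_{r\ge2n}S(a_r\pm y_j)\Bigr)\\
&\times\prod_{j<k}\Bigl(-[y_j+y_k]'\,S(g+b+y_j+y_k)S(g-y_j-y_k)
\frac{S(g\pm(y_j-y_k))}{S(\pm(y_j-y_k))}\Bigr)\\
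&\times\prod_{i,j}[y_j\pm x_i]'\,S(g+b+y_j\pm x_i)S(g-y_j\pm x_i).
\end{align*}
Move all $y_j$ simultaneously from $\ii\R$ to $-\frac b2+\ii\R$. Every $S$ in a
numerator keeps an argument with positive real part, and the integrand decays
exponentially by \eqref{Sbound}. So the integral does not change.

Now substitute $y_j=-z_j-\frac b2$. Let $\widetilde{\bm p}$ have the same $g$, with
$\widetilde a_r=a_r+\frac b2$ for $r<2n$ and $\widetilde a_r=a_r-\frac b2$ for
$r\geq2n$. By \eqref{S} and $[-z-b]'=[z]'$, the displayed product becomes
\[
\Delta(\bm z;\widetilde{\bm p})\,Y(\bm z,\bm x)\cdot
\prod_j\frac{\prod_{r\ge2n}[z_j+\widetilde a_r]}{[2z_j]}
\prod_{j<k}\frac{[z_j+z_k+g]}{[z_j+z_k]},
\]
where $Y=\prod_{i,j}[z_j+\frac b2\pm x_i]'\,S(g+\frac b2\pm z_j\pm x_i)$. Since
$([z+\frac b2]')^2=4\cos^2(\pi z/b)$, the functions $Y$ and $f'$ are even in each
$z_j$, as is $\Delta(\bm z;\widetilde{\bm p})$. We may therefore average the last
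two products over the sign changes of $\bm z$. By \eqref{signsum}, the average is
$0$ if $n=N+1$ and $d=1$, and it is $2^{-d}\pi_d(\bm p)$ if $n=N$. The first case
proves {\bf a}.

For {\bf b} take $d=d_N$ and $f$ as in \eqref{rec}. We find that
$\pi_d^{-1}\langle B_{\bm d},f'\rangle$ is a constant times the integral of
$\Delta(\bm z;\widetilde{\bm p})\Delta(\bm x;\bm p)Yff'$ over $\ii\R^M$. This
integrand depends on $a_{2N-1}$ and $a_{2N}$ only through the $\iota$-invariant
factor
\[
\prod_jS(a_{2N-1}+\tfrac b2\pm z_j)S(a_{2N}-\tfrac b2\pm z_j)
\prod_iS(a_{2N-1}+b\pm x_i)S(a_{2N}\pm x_i).
\]
It again obeys the bound \eqref{decay}. So its integral is holomorphic on the set
of $\bm p\in\cC$ for which all coordinates of $\widetilde{\bm p}$ have positive real
part. This set is convex and $\iota$-invariant, and it contains the points
$\bm p$ used above. The claim follows by analytic continuation.
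\end{proof}

\subsection{Meromorphicity of the integrals}\label{sec:mero}
We have $\Delta(\bm x;\bm p+b\bm u_0)=\Delta(\bm x;\bm p)\prod_i[a_0\pm x_i]$, and
$m_{\bm k}\prod_i[a_0\pm x_i]\in\cP_{M,N+1}$. Lemmas \ref{lem:half}{\bf a} and
\ref{lem:red} therefore give
\begin{equation}\label{shift}
G(\bm p+b\bm u_0)=A(\bm p)G(\bm p).
\end{equation}
Here $A$ is meromorphic on $\C^{2N+3}$, with poles only at the zeros of
\begin{equation}\label{gamma}
\gamma_k(\bm p)=\frac{[kg]}{[g]}\,\bigl[\,|a|+(2M-k-1)g\,\bigr],\qquad1\le k\le M.
\end{equation}
The relation holds on a nonempty open set, hence on all of
$\cC-b\bm u_0\subset\cC$. It extends $G$ successively to the increasing domains
$\cC+kb\bm u_0$, which exhaust $\C^{2N+3}$. The polar set of $G$ is thus a locally
finite union of hyperplanes. Each is a level set of $g$, of some $a_r+a_s+jg$, or
of some $|a|+mg$ with $M-1\le m\le2M-2$. Level sets of the first two kinds meet
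$\cC$, because a coordinate $a_{r'}$ that does not occur in the form can be made
very negative. So the polar ones belong to \eqref{crude}.

Suppose that $|a|+mg=c$ is polar. By Lemma \ref{lem:cont} it does not meet $\cC$.
Taking $g=0$ we get $\Re(c)\ge\Re(Q)$. By \eqref{shift}, either $|a|+mg=c-b$ is
polar too, or $c-b\in\Z b^{-1}$. In the latter case $c\in Q+\Z_{\ge0}b^{-1}$. The
former can happen only finitely many times in succession. Hence $c\in Q+\Lambda$.

It remains to discard the hyperplanes in \eqref{crude} with $r=s$ or $j\ge M$.
Lemma \ref{lem:half}{\bf b} says that
\begin{equation}\label{inv}
\operatorname{diag}\bigl(\pi_{d_N}(\bm p)\bigr)^{-1}\,\mathsf B(\bm p)\,G(\bm p)
\quad\text{is $\iota$-invariant.}
\end{equation}
As $G$ is symmetric in the $a_r$, this gives
$G(\bm p+b\bm u_r-b\bm u_{r'})=A_{rr'}(\bm p)G(\bm p)$ for all $r\ne r'$. By
\eqref{beta}, the matrices $A_{rr'}^{\pm1}$ have poles only on level sets of forms
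$a_k+a_l+j'g$ with $k\ne l$ and $0\le j'<M$. Suppose that $a_r+a_s+jg=c$ is polar,
with $r=s$ or $j\ge M$, and choose $r'\notin\{r,s\}$. This hyperplane is parallel
to no polar hyperplane of $A_{rr'}^{\pm1}$. So $a_r+a_s+jg=c+kb$ is polar for all
$k\geq0$, which contradicts \eqref{crude}. This proves \eqref{poles}.

Each linear form in \eqref{poles} is either nonconstant on the affine subspace
$\{\bm p(\bm t)+b^{-1}\bm n\}$ or belongs to \eqref{forms}. For admissible $\bm n$
this subspace is therefore not contained in the polar set. This proves part
{\bf a} of Theorem \ref{thm:main}.

\subsection{The boundary qKZ equations}
Fix $\bm k$ and write $\Psi^{\bm\ell,\bm n}$ for \eqref{Psi}. Let $\sigma_s$
interchange $(t_s,\ell_s,n_{2s-1},n_{2s})$ with the same data for $s+1$. Let
$\bm n^{(s)}$ be $\bm n$ with $n_{2s-1}$ and $n_{2s}$ interchanged. Both operations
preserve admissibility. With $P_{s,s+1}$ the flip of tensor factors, we claim that
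\begin{align}
\Psi^{\bm\ell,\bm n}(\bm t)&=R_{s,s+1}(t_s-t_{s+1})P_{s,s+1}
\Psi^{\sigma_s\bm\ell,\sigma_s\bm n}(\sigma_s\bm t),\label{ex}\\
\Psi^{\bm\ell,\bm n^{(1)}}(-t_1,t_2,\ldots)&=K_1(t_1;\xi_-)
\Psi^{\bm\ell,\bm n}(t_1,t_2,\ldots),\label{left}\\
\Psi^{\bm\ell,\bm n^{(N)}}(\ldots,t_{N-1},t_N+\tau)&=K_N(t_N+\tfrac\tau2;\xi_+)
\Psi^{\bm\ell,\bm n}(\ldots,t_{N-1},-t_N).\label{right}
\end{align}

By \eqref{YBE}, conjugation by $R_{s,s+1}(t_s-t_{s+1})P_{s,s+1}$ takes the operator
$T(x)$ for $(\sigma_s\bm\ell,\sigma_s\bm t)$ to the one for $(\bm\ell,\bm t)$. The
same then holds for $\mathcal T$. Since
$T(-x)^{-1}=R_{0N}(x+t_N)\cdots R_{01}(x+t_1)$, equation \eqref{RE} gives
\[
K_1(t_1;\xi_-)\mathcal T(x;t_1,t_2,\ldots)=\mathcal T(x;-t_1,t_2,\ldots)K_1(t_1;\xi_-).
\]
The R- and K-matrices fix $\Omega$, and the scalar factor in \eqref{Bdef} is
invariant under $\sigma_s$ and under $t_1\mapsto-t_1$. So $\mathbb B$ itself
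satisfies \eqref{ex} and \eqref{left}. The weight functions on the two sides differ
by a permutation of the $a_r$, so they coincide. This proves \eqref{ex} and
\eqref{left}.

For \eqref{right} put $\bm p=\bm p(\ldots,t_{N-1},-t_N)$. Then
\[
\iota\bm p=\bm p(\ldots,t_{N-1},t_N+\tau),\qquad
\iota(\bm p+b^{-1}\bm n)=\iota\bm p+b^{-1}\bm n^{(N)}.
\]
We have $[z+b^{-1}]=-[z]$. By Proposition \ref{prop:B}, adding $b^{-1}\bm n$ to the
parameters therefore multiplies $B_{\bm d}/\pi_{d_N}$ by a sign depending only on
$\bm d$ and $\bm n$. The entries $n_{2N-1}$ and $n_{2N}$ contribute
$(-1)^{d_N(n_{2N-1}+n_{2N})}$ to it, so the sign is the same for $\bm n$ and
$\bm n^{(N)}$. Lemma \ref{lem:half}{\bf b}, which now holds on $\C^{2N+3}$, shows
that the $\bm d$-component of the left side of \eqref{right} is that of
$\Psi^{\bm\ell,\bm n}(\ldots,-t_N)$ multiplied by
\[
\frac{\pi_{d_N}(\iota\bm p)}{\pi_{d_N}(\bm p)}=\prod_{j=0}^{d_N-1}
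\frac{\sinh(\widetilde\xi_+-t_N+(\ell_N-j)\eta)}
{\sinh(\widetilde\xi_++t_N+\tau+(\ell_N-j)\eta)}.
\]
By \eqref{K} this is the eigenvalue of $K_N(t_N+\frac\tau2;\xi_+)$ on
$\widehat v_{\bm d}$, which proves \eqref{right}.

Now apply the factors of \eqref{A} to $\Psi^{\bm\ell,\bm n}(\bm t)$ from right to
left. The inverse R-matrices move site $r$ to the first position, by \eqref{ex}.
Then \eqref{left} replaces $t_r$ by $-t_r$. The next R-matrices move the site to
the last position, where \eqref{right} replaces $-t_r$ by $t_r+\tau$. The
remaining R-matrices return it to position $r$. The entries $n_{2r-1},n_{2r}$ have
been interchanged twice, so the result is
$\Psi^{\bm\ell,\bm n}(\bm t+\tau\bm e_r)$. This proves part {\bf b}.

\subsection{The determinant}
Write $G_{M,N}$ for $G$. If the coordinates of $\bm p$ are small and positive, then
$\det G_{M,N}$ and $F_{M,N}$ are holomorphic in $b$ near any given compact subset of
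the right half-plane. Hence it suffices to prove their equality for $b>0$ with
$b^2\notin\Q$. We use induction on $M+N$. For $M=0$ or $N=0$ both sides are $1$,
with $\langle1,1\rangle=1$ for $M=0$ and the empty determinant equal to $1$. Let
$M,N\ge1$ and put $U=\det G_{M,N}/F_{M,N}$.

\emph{Step 1: $U$ depends only on $|a|$ and $g$.} By \eqref{inv}, the function
\[
\beta(\bm p)\det G_{M,N}(\bm p)\prod_{j=0}^{M-1}[a_{2N}+a_{2N+1}-b+jg]^{-e_j}
\]
is $\iota$-invariant. The same is true with $F_{M,N}$ in place of $\det G_{M,N}$.
Indeed, by \eqref{S} the factors which involve just one of $a_{2N-1},a_{2N}$ then
combine into the $e_j$-th powers of the invariant expressions
\begin{multline*}
S(a_{2N-1}+a_{2N+1}+jg)\,S(a_{2N}-b+a_{2N+1}+jg)\\
\times\prod_{r\le2N-2}S(a_r+a_{2N-1}+b+jg)\,S(a_r+a_{2N}+jg).
\end{multline*}
So $U$ is $\iota$-invariant. Being symmetric in the $a_r$, it has the periods
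$b(\bm u_r-\bm u_s)$. Replacing $b$ by $b^{-1}$ transposes $G$ and fixes $F_{M,N}$,
so $U$ also has the periods $b^{-1}(\bm u_r-\bm u_s)$. As $\Z b+\Z b^{-1}$ is dense
in $\R$, the meromorphic function $U$ is constant in the directions
$\bm u_r-\bm u_s$.

\emph{Step 2: pinching the contour.} Let $\bm p'=(a_2,\ldots,a_{2N+1},g)$ have small
positive coordinates. Fix $c\in\ii\R_{>0}$, put
$\bm p_\delta=(\delta+c,\delta-c,\bm p')$, and let $\delta\downarrow0$. We claim that
\begin{equation}\label{pinch}
\lim_{\delta\downarrow0}\frac{\det G_{M,N}(\bm p_\delta)}{S(2\delta)^{e_0}}
=\det G_{M,N-1}(\bm p')\,\det G_{M-1,N}(g+c,g-c,\bm p')\prod_{r\ge2}S(a_r\pm c)^{e_0}.
\end{equation}
By evenness we may integrate over $x_i\in\ii\R_{>0}$ and multiply by $2^M$. Put
$r_i=|x_i-c|$. There are $C',\varepsilon>0$ such that for all small $\delta$
\[
|\Delta ff'|\le C'\e^{-\varepsilon\sum_i|x_i|}\prod_i\frac1{\delta^2+r_i^2}
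\prod_{i<j}|x_i-x_j|^2 .
\]
Call $f\in\cP_{M,N}$ \emph{divisible} if $f=h\prod_i[x_i\pm c]$ with
$h\in\cP_{M,N-1}$, and likewise for $f'$. Each divisible argument improves the bound
by a factor $\prod_ir_i$. If one argument is divisible, the pairing is therefore
$O(|\log\delta|^M)$. If both are, then dominated convergence and the identity
$S(\pm c\pm x)[x\pm c][x\pm c]'=1$ give
$\langle f,f'\rangle_{\bm p_\delta}\to\langle h,h'\rangle_{\bm p'}$.

For general $f$ and $f'$, restrict to the region where $r_M$ is the smallest $r_i$
and multiply by $M$. There $|x_i-x_M|^2\le4r_i^2$, which absorbs the singular
factors with $i<M$. Substitute $x_M=c+\ii\delta u$. By \eqref{S},
\[
\frac{\delta\,S(\delta\pm\ii\delta u)}{S(2\delta)}\longrightarrow\frac1{\pi(1+u^2)},
\]
a function with integral $1$. In the limit, the other factors of
$S(a_0\pm x_M)S(a_1\pm x_M)$ cancel $1/S(\pm2x_M)$. For $i<M$ the factors
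$S(a_0\pm x_i)S(a_1\pm x_i)$ cancel $1/S(\pm x_i\pm x_M)$. Dominated convergence
gives
\[
\frac{\langle f,f'\rangle_{\bm p_\delta}}{S(2\delta)}\longrightarrow
\bigl\langle f|_{x_M=c},f'|_{x_M=c}\bigr\rangle_{(g+c,g-c,\bm p')}
\prod_{r\ge2}S(a_r\pm c).
\]

Choose bases of $\cP_{M,N}$ and $\cP'_{M,N}$ adapted to the exact sequence
\eqref{exact}, namely the monomial symmetric polynomials in $X_i-[c]^2$ and their
primed analogues. Both changes of basis are unitriangular. In the resulting block
matrix the off-diagonal blocks are $O(|\log\delta|^M)$, while $S(2\delta)$ has order
$\delta^{-1}$. So only the diagonal blocks contribute to the limit, and
\eqref{pinch} follows.

\emph{Step 3: $F$ also satisfies \eqref{pinch}.} Put $m=M-1-j$ and
$\theta_j=S((j+1)g)/S(g)$. The factors $S(a_r+a_s+jg)$ with $2\le r<s$ match by
\eqref{pascal}, and so do the factors $S(|a|+(2M-2-j)g)$. The factors
$S(a_r\pm c+jg)$ have exponent $D_{m,N}$ on both sides. The first two parameters
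together contribute $\prod_{j\ge1}S(jg)^{D_{m,N}}$ on the left and
$\prod_{j\ge1}S((j+1)g)^{D_{m,N}}$ on the right. The second product divided by the
first is $\prod_j\theta_j^{D_{m,N-1}}$. Thus the exponent of $\theta_j$ is $ND_{m,N}$
on the left and
\[
(N-1)D_{m,N-1}+ND_{m-1,N}+D_{m,N-1}=ND_{m,N}
\]
on the right.

By induction $U(\bm p_\delta)\to1$. By Step 1, $U$ is a function of $(|a|,g)$, and it
is holomorphic at small positive values of these. So $U=1$ at all such values, and
hence everywhere.

Formula \eqref{detPsi} now follows from Proposition \ref{prop:B} and Lemma
\ref{lem:beta}. Every factor of $\beta(\bm p(\bm t))$ is a nonconstant function of
$\bm t$. The constant factors of $F_{M,N}(\bm p(\bm t)+b^{-1}\bm n)$ are values of
$S^{\pm1}$ at forms \eqref{forms}, so they are finite and nonzero for admissible
$\bm n$. Hence \eqref{detPsi} is not identically zero. This proves part {\bf c}.

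\subsection{Completeness at all parameters}
We prove parts {\bf d} and {\bf e}. Put $\bm p^0=\bm p(\bm0)$ and
$\Gamma=\Z b+\Z b^{-1}$.

\emph{Suppose that $q$ is not a root of unity.} Then $b$ and $b^{-1}$ are linearly
independent over $\Q$. On the $\Q$-span of $b$, $b^{-1}$ and the coordinates of
$\bm p^0$, choose $\Q$-linear maps $\phi,\psi$ to $\Q$ with
\[
\phi(kb+lb^{-1})=k,\qquad\psi(kb+lb^{-1})=l\qquad(k,l\in\Q).
\]
We apply them to vectors coordinatewise. For $z\in Z$, the numbers $\phi(z)$ and
$\psi(z)$ are both positive or both nonpositive.

Every form $L$ in \eqref{forms} has nonnegative integer coefficients, not all zero.
So $L(\bm1)>0$, where $\bm1=(1,\ldots,1)$. Write $k_L=\phi(L(\bm p^0))$. Choose a
rational $\varepsilon>0$ such that $\varepsilon L(\bm1)<k_L$ for all $L$ with
$k_L>0$. Set
\[
\bm n=H\bigl(\varepsilon\bm1-\phi(\bm p^0)\bigr),
\]
where the positive integer $H$ clears all denominators. For
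$z=L(\bm p^0+b^{-1}\bm n)$ we get
\[
\phi(z)=k_L,\qquad\psi(z)=\psi(L(\bm p^0))+H\bigl(\varepsilon L(\bm1)-k_L\bigr).
\]
For large $H$, the number $\psi(z)$ is negative when $k_L>0$ and positive when
$k_L\le0$. In both cases $z\notin Z$. So $\bm n$ is admissible.

\emph{Suppose that $q$ is a root of unity.} Then $b>0$ and
$Z\subset\Gamma\setminus(0,Q)$. Since $\e^\eta$ is not a root of unity, no nonzero
integer multiple of $g$ lies in $\Gamma$. So the forms $mg$ impose no condition.
The other forms in \eqref{forms} fall into $N+2$ families, one for each of
$\omega_0,\ldots,\omega_N,|a|$. In each family at most one member takes a value in
$\Gamma$. If there is one, call the family resonant. A shift by a multiple of
$b^{-1}$ moves this value into $(0,b^{-1}]\subset(0,Q)$, and then the whole family
avoids $Z$.

Any $N+1$ of the quantities $\omega_0,\ldots,\omega_N,|a|$ can be shifted
independently by the choice of $\bm n$. So an admissible $\bm n$ exists unless all
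families are resonant. In that case $\omega_s+j_sg\in\Gamma$ for all $s$, and
$|a|+mg\in\Gamma$ for some $m$ with $M-1\le m\le2M-2$. Subtracting gives
$m=\sum_sj_s$. As $\kappa\Gamma=\Z\tau+\Z\pi\ii$, the parameters are totally resonant.

\emph{Convergence.} Exclude the countably many $\xi_+$ for which one of
$\omega_0+jg$, $2a_{2N+1}+jg$, $|a|+jg$ with $0\le j<2M$ takes a value in $\Gamma$ at
$\bm p^0$. Both constructions above apply without change when $j$ ranges over
$0\le j<2M$ in the forms $\omega_s+jg$. The entries $n_0$ and $n_{2N+1}$ may now be
altered freely. Take $n_0$ so large that $\Re(2a_0+jg)>0$ for $0\le j<2M$. Then take
$n_{2N+1}$ so negative that $\bm p(\bm t)+b^{-1}\bm n\in\cC$, a condition which does
not involve $\bm t$. No hyperplane \eqref{crude} contains all of these points, so
Lemma \ref{lem:cont} applies. This completes the proof of part {\bf d}.

\emph{The totally resonant case.} Choose $\bm n$ such that the families of
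$\omega_1,\ldots,\omega_N$ avoid $Z$. As $\Gamma$ is discrete, $\bm n$ is admissible
for $\xi_++\delta$ whenever $\delta\ne0$ is small. The corresponding solutions are
meromorphic in $(\bm t,\delta)$, and their determinant is not identically zero.
Multiply them by a power of $\delta$ to obtain solutions
$\Phi_{\bm k}(\bm t,\delta)$ without a pole along $\delta=0$. Their values at
$\delta=0$ solve the original equations.

Suppose that their determinant vanishes along $\delta=0$. Choose a shortest
relation $\sum_{\bm k}c_{\bm k}(\bm t)\Phi_{\bm k}(\bm t,0)=0$ with meromorphic
coefficients, normalized by $c_{\bm l}=1$ for some $\bm l$. Shifting $\bm t$ by
$\tau\bm e_r$ and applying $\mathcal A_r^{-1}$ gives another such relation. By
minimality the two coincide, so $c_{\bm k}\in\mathbb F$. Replace $\Phi_{\bm l}$ by
$\delta^{-1}\sum_{\bm k}c_{\bm k}\Phi_{\bm k}$. This is again a solution without a
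pole along $\delta=0$, and the order of vanishing of the determinant has dropped by
one. After finitely many steps the values at $\delta=0$ form a basis. This proves
part {\bf e}.\qed

\section{Integral solutions for finite-dimensional representations}\label{sec:fin}

Suppose that $\ell_s\in\frac12\Z_{\ge0}$ for some or all $s$. Let
$\mathrm{pr}:V^{\bm\ell}\to\overline V^{\bm\ell}$ be the projection which replaces
these Verma modules by their irreducible quotients. The transport operators
descend to $\overline V^{\bm\ell}$. When all factors are finite-dimensional,
\cite[Thm.~5.1]{RSV3} treats the case $\Re(\tau)<0<\Re(\eta)$. Neither inequality is
needed in the following statement.

\begin{thm}
Let $\tau\ne0$ and $\xi_\pm\in\C$. The image under $\mathrm{pr}$ of a basis from
Theorem \ref{thm:main} contains an $\mathbb F$-basis of the
$\overline V^{\bm\ell}(M)$-valued meromorphic solutions of the boundary qKZ equations.
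\end{thm}

\begin{proof}
The images are solutions. Since $\mathrm{pr}$ is surjective on weight spaces, their
matrix of coordinates has a maximal minor which is not identically zero. The
corresponding columns form a basis.
\end{proof}

\appendix
\section{The boundary Bethe vectors as symmetric polynomials}\label{app}

\begin{lem}\label{lem:E}
The operator $E_d(c_1,\ldots,c_{2n})$ maps $\cP_{M-d,n}$ into $\cP_{M,n}$, and it
depends holomorphically on the $c_r$ and $g$. Suppose that $n\ge1$ and put
$c=c_{2n}$. Let $\ev_k$ substitute $c,c+g,\ldots,c+(k-1)g$ for $k$ of the variables.
If $h\in\cP_{M-d,n-1}$ and $f=E_d(c_1,\ldots,c_{2n})(h\prod_i[x_i\pm c])$, then
$\ev_kf=0$ for $k>d$, and
\begin{equation}\label{ev}
\ev_df=h\prod_i[x_i\pm(c+dg)]\cdot\prod_{j=0}^{d-1}\prod_{r<2n}[c_r+c+jg].
\end{equation}
In particular, in $d\geq1$ variables,
\begin{equation}\label{signsum}
E_d(\emptyset)1=0,\qquad E_d(c_1,c_2)1=\prod_{j=0}^{d-1}[c_1+c_2+jg].
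\end{equation}
\end{lem}

\begin{proof}
The sum \eqref{E} is a rational function of $w_i=\e^{2\pi\ii bx_i}$, invariant under
permutations and inversions. On the torus its only possible poles are simple ones
along $w_i=\pm1$ and $w_i=w_j^{\pm1}$. These hypersurfaces are fixed by reflections,
so invariance rules the poles out. Each term is $O(w_i^{n-1})$ as $w_i\to\infty$. As
$X_i=2-w_i-w_i^{-1}$, the sum lies in $\cP_{M,n}$. The denominators in \eqref{E} do
not involve the parameters, which gives holomorphy.

We may now take $c$ and $g$ generic. Consider a term which survives $\ev_k$. The
variable set equal to $c$ must belong to $J$, because of the factors $[x_i\pm c]$. It
must have sign $+$, because of the factor $[y_j+c]$. If the variable $c+jg$ belongs
to $J$ with sign $+$, then so does the variable $c+(j+1)g$, because of the numerators
in the second line of \eqref{E}. So no term survives for $k>d$, and one survives for
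$k=d$. In that term
\[
\prod_{j=0}^{d-1}\frac{[2c+jg]}{[2c+2jg]}\prod_{0\le j<l<d}
\frac{[2c+(j+l+1)g]}{[2c+(j+l)g]}=1,
\]
and the factors involving $x_i$ telescope to $[x_i\pm(c+dg)]$. This gives
\eqref{ev}. The first identity in \eqref{signsum} holds because $\cP_{d,0}=0$. The
second is \eqref{ev} for $n=1$, since $\cP_{d,1}$ consists of constants.
\end{proof}

For $c\in\C$ and $M,N\geq1$, multiplication by $\prod_i[x_i\pm c]$ and evaluation at
$x_M=c$ give an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\cP_{M,N-1}\longrightarrow\cP_{M,N}\longrightarrow\cP_{M-1,N}
\longrightarrow0 .
\end{equation}
To see this, use the monomial symmetric polynomials in $X_i-[c]^2$ as bases. The
first map sends the basis onto the basis elements with all exponents positive. The
second kills these and sends the remaining ones bijectively to the basis of
$\cP_{M-1,N}$. These bases are unitriangular with respect to the $m_{\bm k}$. So
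\eqref{exact} has determinant $\pm1$ with respect to the bases $m_{\bm k}$.

\begin{lem}\label{lem:beta}
We have $B_{\bm d}\in\cP_{M,N}$. The matrix $\mathsf B(\bm p)$ is entire, and
$\det\mathsf B=\pm\beta$.
\end{lem}

\begin{proof}
The first two claims follow from \eqref{rec} and Lemma \ref{lem:E}. Take
$c=a_{2N-1}$ and filter $\cP_{M,N}$ by the kernels of the maps $\ev_k$, with
$\ev_{M+1}=0$. Apply \eqref{exact} successively at $c,c+g,\ldots$. This shows that
$f\mapsto\ev_df/\prod_i[x_i\pm(c+dg)]$ identifies $\ker\ev_{d+1}/\ker\ev_d$ with
$\cP_{M-d,N-1}$. It also shows that lifts of the monomial bases of these quotients
form a basis of $\cP_{M,N}$ of determinant $\pm1$. By Lemma \ref{lem:E}, $B_{\bm d}$
lies in $\ker\ev_{d_N+1}$, and its class is
\[
B_{(d_1,\ldots,d_{N-1})}\prod_{j<d_N}\prod_{r\le2N-2}[a_r+a_{2N-1}+jg].
\]
Induction on $N$ gives
\[
\det\mathsf B=\pm\prod_{\bm d\in P_N(M)}\prod_{s=1}^N\prod_{j<d_s}\prod_{r\le2s-2}
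[a_r+a_{2s-1}+jg].
\]
This is $\pm\beta$, since $d_s>j$ for exactly $e_j$ elements $\bm d$.
\end{proof}

\begin{lem}\label{lem:red}
Let $E=E_1(a_0,\ldots,a_{2N+1})$. Each monomial basis element of $\cP_{M,N+1}$ is
congruent modulo $E\,\cP_{M-1,N+1}$ to an element of $\cP_{M,N}$ whose coefficients
are entire functions of $\bm p$ divided by products of the functions $\gamma_k$ in
\eqref{gamma}.
\end{lem}

\begin{proof}
Let $W_k\subseteq\cP_{M,N+1}$ be spanned by the monomial symmetric polynomials with at
most $k$ exponents equal to $N$. Thus $W_0=\cP_{M,N}$. Let $f$ be such a polynomial
with exactly $k\ge1$ exponents $N$. Let $h\in\cP_{M-1,N+1}$ be obtained from it by
deleting one of them, and let $\overline h$ be obtained by deleting all of them. By
induction on $k$ it suffices to show that $Eh-\gamma_kf\in W_{k-1}$.

We compute the coefficient of $X_1^N\cdots X_k^N$ in $Eh$ by dividing by this
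monomial and letting $w_1,\ldots,w_k$ tend to infinity, in this order. Terms of
\eqref{E} with $J=\{j\}$ and $j>k$ contribute nothing, as $h$ has only $k-1$
exponents $N$. For $j\le k$ put $\vartheta=\pi b(|a|+2(M-j)g)$. The two terms with
$J=\{j\}$ contribute $\overline h(X_{k+1},\ldots,X_M)$ times
\[
-\ii\e^{\ii\vartheta}+\ii\e^{-\ii\vartheta}=\bigl[\,|a|+2(M-j)g\,\bigr].
\]
The sum of these numbers over $j\le k$ is $\gamma_k$. The same coefficient in $f$ is
$\overline h$. So the symmetric polynomial $Eh-\gamma_kf$ contains no monomial with
$k$ or more exponents $N$.
\end{proof}

\end{document}
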